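# Markovian Coupling with Disjoint Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Kozma coupled two simple random walks on $\mathbb Z^4$ so that their traces are disjoint with positive probability, and asked whether the pair can be made a Markov process. We show that it can, with time-homogeneous transitions and no state other than the two positions. No co-adapted coupling keeps the traces disjoint.

## 1 Introduction

An avoidance coupling, in the sense of Angel, Holroyd, Martin, Wilson and Winkler [2], keeps random walkers from occupying the same vertex at the same time. Here we ask for more: neither of two walkers may visit a vertex that the other has ever visited.

Independent walks on $\mathbb Z^d$ achieve this with positive probability if and only if $d\ge5$; see [11]. Benjamini and Kozma [6] proved that a coupling can achieve it on $\mathbb Z^4$, by applying Hall's marriage theorem to long stretches of path. The first question in their paper is whether this can be done so that the pair of walks is a Markov process. Such a chain sees only the two current positions, yet it must steer each walker around the whole past of the other.

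We answer the question affirmatively. From any two distinct vertices of $\mathbb Z^4$ there is a time-homogeneous Markovian coupling whose traces are disjoint with positive probability (Theorem 6.1). The word "Markovian" is sometimes taken to include the requirement that the coupling be co-adapted. Under that reading the answer is negative (Theorem 7.1).

Our starting point is an idea from [2]. A walker in a Markovian coupling may be biased given both positions, provided the bias averages out given her own history. The bits that determine the bias can be stored in the relative position of the walkers, as a signed sum of powers of two [2, Section 6]. We use such sums to store a coarse diary of each walk in the fourth coordinates, and then reweight the pair of diaries without changing the law of either walk.

A small amount of steering is enough. Independent walks on $\mathbb Z^4$ meet at distance about $2^k$ with probability of order $1/k$, and at that distance there is room for almost $k$ bits of diary. With these we gain a factor $k^{-c}$, which makes the probabilities summable.

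Later work on avoidance at equal times includes [3, 4, 8], and its Brownian counterpart is the shy coupling of [5]. Markovian couplings that need not be co-adapted are studied for other purposes in [7, 10, 13].

## 2 Preliminaries

Background on random walk and Brownian motion can be found in [11, 12]. The walkers, Alice and Bob, move simultaneously, and their positions are $X_t,Y_t\in\mathbb Z^4$. A coupling is **Markovian** if $(X_t,Y_t)$ is a time-homogeneous Markov chain on $\mathbb Z^4\times\mathbb Z^4$. It is **co-adapted** if the next step of each walker is uniform given the past of both. We write $X^i$ for a coordinate and $\bar X=(X^1,X^2,X^3)$. Positive constants $c,C$ may change from line to line.

Simple random walk on $\mathbb Z^4$ has transition probabilities at most $Ct^{-2}$ and Green function $G(x,y)\le C(1+|x-y|)^{-2}$. It visits a given ball of radius $\rho\ge1$ after time $t$ with probability at most $C\rho^2/t$. We also use two published results.

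* **Strong approximation** [14]. A walk in $\mathbb R^d$ with i.i.d. bounded centred steps, of covariance a multiple of the identity, can be coupled with a Brownian motion of the same covariance so that they stay within $C\log^2m$ for $m$ steps, with probability at least $1-C/m$.
* **Last exit times** [9]. For Brownian motion in $\mathbb R^3$ started at $0$, the last exit time from the ball of radius $\rho$ about $0$ is, as a process in $\rho$, a stable subordinator of index $1/2$.

The factor $1/k$ comes from the following standard estimate (compare [1]), for which we include the usual energy argument.

**Lemma 2.1.** *Let $B,B'$ be independent Brownian motions in $\mathbb R^4$, and let $0<\varepsilon\le1/2$. The $\varepsilon$-neighbourhood of $\{B_s-B'_t:s,t\le1\}$ has expected volume at most $C/\log(1/\varepsilon)$.*

*Proof.* Condition on $B$, and let $K$ be the closed $\varepsilon$-neighbourhood of $B[0,1]$. Start a Brownian motion from Lebesgue measure and kill it at rate $1$. Let $g$ be its Green function, $\mu$ its hitting measure on $K$, and $v$ the mass of $\mu$. The conditional expected volume is at most $ev$. The strong Markov property gives $\int g(x,y)\,\mu(dx)\le\int g(x,y)\,dx=1$ for every $y$.

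Put $J=\lfloor\log_2(1/\varepsilon)\rfloor$, and let $N_j$ count the dyadic cubes of side $2^{-j}$ that meet $K$. Since $g(x,y)\ge c|x-y|^{-2}$ for $|x-y|\le2$, two applications of Cauchy–Schwarz give
$$v\ge\iint g\,d\mu\,d\mu\ge cv^2\sum_{j=1}^J\frac{4^j}{N_j}\ge\frac{cv^2J^2}{\sum_{j=1}^J4^{-j}N_j}.$$
Cutting $[0,1]$ into $4^j$ intervals shows that $\mathbb EN_j\le C4^j$ for $j\le J$. Hence $\mathbb Ev\le C/J$. ∎

## 3 Keeping a diary

The coupling runs through **epochs** $r=r_0,r_0+1,\dots$, where $r_0\ge1$. Each epoch has an integer $n\ge2$, integer lengths $\ell_1,\dots,\ell_n\ge2$, and a weight $T$, all depending on $r$.

During the epoch Alice records signs $\alpha_{ij}$ and Bob records signs $\beta_{ij}$, for $1\le i\le3$ and $1\le j\le n$. The **diaries** $\alpha,\beta$ are the arrays of signs with $j\ge2$. The weight $T(\alpha,\beta)$ is a positive function that is **balanced**: its average over either argument is $1$, whatever the value of the other.

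**Theorem 3.1.** *For any such data, the weighted process constructed below is a Markovian coupling of two simple random walks. Given the joint past up to the start or the end of an epoch, the future of each walker is a simple random walk.*

In this section, $X^4$ and $Y^4$ are measured from their initial values. We first describe an unweighted process.

**Proposals.** Let $W$ be a lazy walk on $\mathbb Z$ that moves by $+1$ and by $-1$ with probability $1/8$ each. When $W$ moves by $\pm1$, both walkers receive the proposal $\pm e_4$. Otherwise they receive independent proposals, uniform on the other six unit vectors. Each walker's step is the image of the proposal under a permutation of the eight unit vectors, chosen before the proposal is seen. Thus the unweighted process is a co-adapted coupling.

We give the rules for Alice. Within an epoch, Bob's rules are the same. Her **offset** is $p=X^4-W$ and her **sum** is $\sigma=X^4+W$. By default she acts as follows.

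* If $p$ is even, she follows the proposal. Then $p$ is constant, and her step $\pm e_4$ changes $\sigma$ by $\pm2$.
* If $p$ is odd, she exchanges $e_4$ and $-e_4$. Then $\sigma$ is constant, and her step $\pm e_4$ changes $p$ by $\pm2$.

She can **aim** the moving quantity at a set of targets, which have the opposite parity and are at least $4$ apart. Whenever adding some $\eta\in\{\pm1\}$ to that quantity would give a target, she applies the default rule and then exchanges the step $\eta e_4$ with a **spare step** $d\in\{\pm e_1,\pm e_2,\pm e_3\}$. If she now takes either of these two steps, exactly one of $X^4,W$ moves. The moving quantity lands on the target, the other changes by $\pm1$, and the parity switches. She cannot jump over a target.

**Changeover.** Let $M=M_r=16^{r+6n+1}$. Before epoch $r$, reset $W$ to equal $Y^4$, and let Bob follow the proposals. With spare step $e_1$, Alice aims her sum at the integers congruent to $5+16^r$ modulo $16^{r+1}$. She then aims her offset at the integers congruent to $16^r$ modulo $M$. The epoch starts when she arrives.

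**Recording.** A **label** is a triple (walker, $i$, $j$). Assign to the $6n$ labels the distinct **place values** $w\in\{16^{r+1},\dots,16^{r+6n}\}$. Alice keeps an **anchor** $o_i$ for each $i\le3$, equal to $0$ at the start of the epoch. For each $i$ she handles her labels in order of increasing $j$. She is **idle**, and follows the proposals, except in the following procedure.

1. Suppose she is idle, her next label for coordinate $i$ is $(i,j)$ with place value $w$, and
$$|X^i-o_i|=\ell_j,\qquad W\equiv3w\pmod M.$$
Let $p_0,\sigma_0$ be her offset and sum. For this step she exchanges $e_4$ and $-e_4$. If the proposal is one of these, the label is **triggered**. She sets $b=\alpha_{ij}=\operatorname{sign}(X^i-o_i)$, moves $o_i$ to $X^i$, and enters stage 2. Her offset is now $p_0\pm2$, and her sum is still $\sigma_0$.
2. She aims her sum at $\{\sigma_0+b,\ \sigma_0-3b\}$.
3. She aims her offset at $\{p_0\pm w\}$ if $b=1$, and at $\{p_0\pm2w\}$ if $b=-1$. On arrival the label is **finished**, and she is idle again.

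In stages 2 and 3 the spare step is along axis $i$, directed away from $o_i$. If $X^i=o_i$, a fair coin chooses its direction. The epoch ends when all labels are finished.

While a label is in stage 2 or 3, $W=(\sigma-p)/2$ lies in $[2w-2,4w+2]$ modulo $M$. These intervals are disjoint for different labels. So at most one label is in progress at a time, and no label ever blocks the trigger of a label for another coordinate. Between recordings for coordinate $i$, the pair $(X^i,W\bmod M)$ is an irreducible recurrent walk. Hence every epoch ends almost surely.

**Lemma 3.2.** *The pair $(X,Y)$ determines the epoch, the stage, the signs recorded so far in that epoch, and the law of the next step.*

*Proof.* Let $R=X^4-Y^4$ if this is even, and $R=X^4+Y^4$ otherwise. Expand $R=\sum_{e\ge0}d_e16^e$ with digits in $\{-7,\dots,8\}$. The residue of $R$ modulo $16^m$ determines $d_0,\dots,d_{m-1}$.

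In epoch $r$, let $p_0,q_0$ be the offsets of Alice and Bob when last idle. Modulo $M$, the number $p_0$ is $16^r$ plus a term $\pm w$ or $\pm2w$ for each of Alice's finished labels. The number $q_0$ is the corresponding sum for Bob, without $16^r$. If $w,b$ belong to the label in progress, then modulo $M$,
$$R\equiv\begin{cases}p_0-q_0&\text{if both walkers are idle,}\\ p_0-q_0\pm2&\text{in stage 2,}\\ p_0+q_0+6w+b\ \text{ or }\ p_0+q_0+6w-3b&\text{in stage 3.}\end{cases}$$
Thus $d_0$ gives the stage, and the first nonzero digit after $d_0$ is in position $r$. The digits $\pm1,\pm2$ at the place values give the finished labels, their signs, and $p_0,q_0$ modulo $M$. If both walkers are idle, this also gives $W\bmod M$.

In stage 3, the digit $6$ identifies the label in progress, and $d_0$ gives $b$. The idle walker's position gives $W\bmod M$.

In stage 2, $Y^4-q_0$ is within $4$ of $3w$ modulo $M$. This identifies the label, and then $W\bmod M$ as before. Throughout this stage the sum is adjacent to a target, so taking the spare step ends the stage. The recording walker's $i$th coordinate therefore stays within $1$ of its new anchor. As $\ell_j\ge2$, comparing it with the old anchor gives $b$.

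In each case we have recovered the anchors and the position relative to the targets, which is all that the rules use.

In the second half of the changeover to epoch $r$, we have $d_0=5$ and the next nonzero digit is in position $r$. In the first half, $R$ still shows the preceding epoch with all labels finished, or equals $0$ if $r=r_0$. ∎

By an **isolated epoch** we mean one epoch of the unweighted process, after which both walkers follow the proposals forever.

**Lemma 3.3.** *In an isolated epoch, from any starting configuration, the two walkers are independent given the whole path of $W$, and each diary is uniform given that path.*

*Proof.* Each walker's rules use only $W$ and that walker's own proposals and coins, which gives independence.

Fix $W$, and consider Alice's trajectories up to her $m$th trigger. Suppose its label is $(i,j)$ with $j\ge2$. When $(i,j-1)$ was triggered, $X^i$ was at the new anchor $o_i$. Reflect $X^i$ about $o_i$ from that time on. The proposal law, the trigger conditions and the choice of spare step are all invariant under this reflection.

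We obtain a probability-preserving involution that reverses the $m$th sign, and fixes its label and all earlier labels and signs. So the diary entries are revealed in an adaptively chosen order, each being fair when revealed. Hence the diary is uniform. ∎

*Proof of Theorem 3.1.* By Lemma 3.2 the unweighted process is a Markov chain, with kernel $P$ say. For a state $z$ in epoch $r$, let $h(z)$ be the expected final value of $T(\alpha,\beta)$ in that epoch. This too is well defined by Lemma 3.2.

The **weighted process** uses the Doob transform $P(z,z')h(z')/h(z)$ during epochs, and $P$ during changeovers. It is a time-homogeneous Markov chain. By Lemma 3.3, $h=1$ at the start of an epoch, so the transform multiplies the law of that epoch by $T(\alpha,\beta)$.

Now insert the weights one epoch at a time, in increasing order. When inserting the weight for epoch $r$, condition on the past up to its start. Alice's steps after its end are fresh uniform steps, so $(X,\alpha,\beta)$ has the same law as in the isolated epoch. There $\beta$ is uniform given $(X,\alpha)$, by Lemma 3.3. Balance gives $\mathbb E[T(\alpha,\beta)\mid X]=1$, so Alice's conditional law is unchanged. The same holds for Bob. Only finitely many epochs start before any given time, and both assertions follow. ∎

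We note for later use that at the start of epoch $r$,
$$|X^4-Y^4|\le2\sum_{r'\le r}M_{r'}.\tag{1}$$

## 4 Fewer encounters in three dimensions

The diaries describe only the first three coordinates. The weight will be built from a coupling under which these come close less often than they would if independent.

**Theorem 4.1.** *There are constants $c_0,C>0$ with the following property. For all powers of two $N,H\ge2$, there is a coupling of standard Brownian motions $B,B'$ in $\mathbb R^3$, on $[0,H]$ and started at $0$, such that*
$$\int_{u/2}^u\int_0^t\frac{\mathbb P(|B_s-B'_t|\le\rho)+\mathbb P(|B'_s-B_t|\le\rho)}{\sqrt{t-s}}\,ds\,dt\le CN^{-c_0}\rho^3$$
*for every power of two $u\in[N^4,H]$ and every $0<\rho\le c_0\sqrt u/N^2$.*

For independent motions the left side is of order $\rho^3$. We gain a constant factor at each of many levels of Lévy's midpoint construction, using two lemmas.

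Given integers $D,D'\ge1$, call a length $\lambda$ **typical** for $(B,s)$ if
$$|B_v-B_s|\le D\sqrt\lambda\ \text{ for }|v-s|\le\lambda,\qquad|B_v-B_s|>7D\sqrt\lambda\ \text{ for }|v-s|>D'\lambda.$$

**Lemma 4.2.** *There are $D,D'$ and $\gamma>0$ such that, for any $s$ and any $J$ consecutive powers of two, more than $J/4$ of them are atypical with probability at most $Ce^{-\gamma J}$.*

*Proof.* Extend $B$ to a two-sided motion, and write the lengths as $\lambda_j=2^{-j}\lambda_0$ for $1\le j\le J$. It suffices to treat each condition in each time direction separately, with $J/16$ in place of $J/4$.

The relevant quantities are the maximal displacement in time $\lambda_j$ divided by $\sqrt{\lambda_j}$, and the last exit time from radius $7D\sqrt{\lambda_j}$ divided by $\lambda_j$. By independent increments and scaling, each is at most
$$V_j=\sum_{i\ge j}2^{-(i-j)/2}\zeta_i,$$
where the $\zeta_i$ are i.i.d. and nonnegative with $\mathbb P(\zeta_i>x)\le Cx^{-1/2}$. In the second case $C$ depends on $D$, which is chosen first.

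If $V_j>7x$, then $\zeta_i>2^{(i-j)/4}x$ for some $i\ge j$. Let $G_i$ be the number of integers $m\ge0$ with $\zeta_i>2^{m/4}x$, so that $\mathbb P(G_i>m)\le Cx^{-1/2}2^{-m/8}$. The number of $j\le J$ with $V_j>7x$ is at most
$$\sum_{i=1}^JG_i+\sup_{i>J}\,(G_i-i+J)_+.$$
The supremum has an exponential tail, and $\mathbb Ee^{G_i/20}\to1$ as $x\to\infty$. Chernoff's bound with large $x$ completes the proof. ∎

Next consider two Brownian bridges in $\mathbb R^3$ on $[0,1]$, whose four endpoints form a vector $y$. Let $\xi,\eta$ be their standardized midpoint displacements. Given $\xi,\eta$, fill in the bridges independently. Define $F^\rho_y(\xi,\eta)$ to be the expected area of $\{(s,t):|B_s-B'_t|\le\rho\}$, divided by the volume of a ball of radius $\rho$.

**Lemma 4.3.** *Fix $\kappa\in(0,1)$ and a compact set of endpoints $y$. There are $c_1\in(0,1)$ and couplings of standard Gaussian vectors $\xi,\eta$, continuous in $y$, whose densities with respect to the independent coupling are at most $1+\kappa$. Under them, for every $\rho\le c_1$, the mean of $F^\rho_y$ is at most $1-c_1$ times its independent mean.*

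*Proof.* Given $\xi,\eta$, the vector $B_s-B'_t$ is Gaussian with covariance $(v(s)+v(t))I$, where $v(s)$ is comparable to the distance from $s$ to $\{0,\frac12,1\}$. The function $(v(s)+v(t))^{-3/2}$ is integrable on the unit square. By dominated convergence, $F$ extends to $\rho=0$ as a bounded, positive, jointly continuous function. Also $F^0_y\to0$ when either of $\xi,\eta$ tends to infinity with the other fixed. Consequently $F^0_y$ is not the sum of a function of $\xi$ and a function of $\eta$.

With expectations taken under the independent coupling, put
$$g_y=F^0_y-\mathbb E[F^0_y\mid\xi]-\mathbb E[F^0_y\mid\eta]+\mathbb EF^0_y.$$
This is bounded and nonzero. For small $\theta>0$, the density $1-\theta g_y$ lies in $[1-\kappa,1+\kappa]$ and preserves both marginals. It lowers the mean of $F^0_y$ by $\theta\,\mathbb Eg_y^2>0$. Continuity and compactness give the claim. ∎

*Proof of Theorem 4.1.* Write $N=2^J$. Choose $\kappa$ so that $(1+\kappa)^2\le\min(e^{\gamma/4},\sqrt2)$.

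**The coupling.** Take $B_H,B'_H$ independent. For $\lambda=H,H/2,\dots$, suppose both paths are known at the multiples of $\lambda$. Call $[k\lambda,(k+1)\lambda]$ **active** if $\lambda\ge1$ and $N^2\le k<N^4$. Call an active interval $[v,v+\lambda]$ **isolated** for $B$ if $|B_{v+\lambda}-B_v|\le2D\sqrt\lambda$, and $|B_{v'}-B_v|>6D\sqrt\lambda$ for all multiples $v'$ of $\lambda$ in $[0,H]$ with $|v'-v|>(D'+1)\lambda$.

Join an isolated interval of $B$ to an isolated interval of $B'$ if the positions at their left endpoints are within $3D\sqrt\lambda$. This bipartite graph has degrees at most $\Delta=2D'+3$, so its edges split into $\Delta$ matchings. Choose one of these uniformly. Couple the midpoints of each matched pair by Lemma 4.3, after translating and scaling, and make all other choices independent. For either path, the new standardized displacements are i.i.d. Gaussian given everything chosen earlier. So both paths are Brownian motions.

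The value $B'_t$ involves the displacements of at most $2J$ active intervals. Given all of $B$ and the coarser levels, each has density at most $1+\kappa$ relative to the Gaussian. Here we use that the finer displacements of $B$ are independent of the choices already made. Hence
$$\text{the law of }B'_t\text{ given }B\text{ is at most }(1+\kappa)^{2J}\text{ times its unconditional law,}\tag{2}$$
and likewise with $B,B'$ exchanged. We treat the event $E_{s,t}=\{|B_s-B'_t|\le\rho\}$; the other term is handled identically.

**The gain.** Let $A\subset[u/N,u]$ and $A'\subset[u/2,u]$ be dyadic intervals of length $u/N^2$. No dyadic interval containing either is active, so their endpoint positions have the same joint law as for independent motions.

Let $\nu(s,t)$ count the levels at which the intervals containing $s$ and $t$ are joined by an edge, and put $q=1-c_1/\Delta$. We claim that
$$\mathbb E\iint_{A\times A'}q^{-\nu(s,t)}\mathbf 1_{E_{s,t}}\,ds\,dt\le C|A||A'|\rho^3u^{-3/2}.\tag{3}$$
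For dyadic $I\subset A$ and $I'\subset A'$ of equal length, let their cost be the expected area of $\{(s,t)\in I\times I':E_{s,t}\}$ for independent bridges with the given endpoints. If the pair is not matched, the conditional mean of the total cost of its four child pairs equals its own cost. If it is an edge, it is matched with probability $1/\Delta$, so that mean is at most $q$ times its cost. Lemma 4.3 applies for small $c_0$, because active subintervals of $A'$ are longer than $u/(2N^4)$.

At each level, multiply each cost by $q^{-1}$ for every coarser ancestor pair that is an edge, and sum. The resulting sequence is a supermartingale. Its initial mean is at most the right side of (3). Once $\lambda<1$ all remaining choices are independent, and its mean is the left side. This proves (3).

Call $s$ **bad** for $B$ if more than $J/4$ of the $J$ dyadic lengths in $(u/N^4,u/N^3]$ are atypical for $(B,s)$. At these lengths, all dyadic subintervals of $A$ and $A'$ are active. If $E_{s,t}$ holds and such a length is typical for both $(B,s)$ and $(B',t)$, the intervals containing $s,t$ form an edge. So $\nu(s,t)\ge J/2$ on $E_{s,t}$, unless $s$ or $t$ is bad.

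**The remaining terms.** By (2) and Lemma 4.2,
$$\mathbb P(E_{s,t},\ s\text{ bad for }B)\le C(1+\kappa)^{2J}e^{-\gamma J}\rho^3u^{-3/2}.$$
For an independent motion $\tilde B$, the variable $\mathbb P(|\tilde B_s-B'_t|\le\rho\mid B')$ is at most $C\rho^3s^{-3/2}$ and has mean at most $C\rho^3u^{-3/2}$. So (2) and Cauchy–Schwarz give
$$\mathbb P(E_{s,t},\ t\text{ bad for }B')\le C(1+\kappa)^{2J}e^{-\gamma J/2}\rho^3(su)^{-3/4}.$$
Together these contribute at most $Ce^{-\gamma J/4}\rho^3$ to the integral in the theorem.

By (2), the region where $s<u/N$ or $t-s\le2u/N^2$ contributes at most $C(1+\kappa)^{2J}N^{-1}\rho^3\le CN^{-1/2}\rho^3$. The rest is covered by squares $A\times A'$ as above, on each of which $(t-s)^{-1/2}$ varies by a factor at most $2$. By (3), pairs there with neither time bad contribute at most $Cq^{J/2}\rho^3$. ∎

## 5 Choosing the weights

We now fix the data of epoch $r$, for $r$ large. Put
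$$L=\lceil r^{1/100}\rceil,\qquad H=4^L,\qquad\Lambda=\log r,\qquad U_1=1,\quad U_{r+1}=r^{10}2^LU_r.$$
Write $U=U_r$, so that $\log U\asymp r^{1.01}$. Let $N$ be the largest power of two not exceeding $r^{1/1000}$. Define
$$\theta_j=(1+r^{-1/2})^j-1,\qquad l_j=\sqrt{\theta_j-\theta_{j-1}},\qquad\ell_j=\lfloor Ul_j\rfloor,$$
and let $n$ be the least integer with $\theta_n\ge H$. Then $n\le r$, so $M\le16^{7r+1}=U^{o(1)}$.

Time is now measured from the start of the epoch, in units of $4U^2$ steps, and $\tau$ denotes the end of the epoch. The start is **good** if
$$|\bar X_0|,|\bar Y_0|\le r^{-5}U,\qquad|\bar X_0-\bar Y_0|\ge r^{-40}U,\qquad|X^4_0-Y^4_0|\le\sqrt U.$$
Let $P$ be the law of an isolated epoch with a good start. All bounds are uniform over such starts. A quantity is **negligible**, written $\mathrm{negl}$, if it is $O(r^{-m})$ for every $m$.

Let $\mathcal G$ be the set of powers of $1+N^{-5}$ in $[1,H]$, and put $\delta(t)=N^{-5/2}\sqrt t$. For an $\mathbb R^3$-valued path $z$, set $\|z\|=\sum_{t\in\mathcal G}|z_t|/\delta(t)$. We have
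$$\sum_{t\in\mathcal G}\frac{\sqrt t}{\delta(t)}\le CLN^{15/2}\le Cr^{0.0175}.\tag{4}$$
A diary describes the path $S(\alpha)$ with coordinates $S^i_t(\alpha)=\sum_{j\ge2:\,\theta_j\le t}l_j\alpha_{ij}$.

**Lemma 5.1.** *On an extension of $P$ there are independent Brownian motions $Z,Z'$ in $\mathbb R^3$ and $V$ in $\mathbb R$, started at $0$, such that the following hold outside an event of probability at most $\exp(-r^{1/20})$.*

1. *For $t\le4r^{10}H$, both $|X_t-X_0-U(Z_t,V_t)|$ and $|Y_t-Y_0-U(Z'_t,V_t)|$ are at most $\sqrt U$.*
2. *$\|S(\alpha)-Z\|\le1$ and $\|S(\beta)-Z'\|\le1$.*
3. *$H/2\le\tau\le2H$.*

*Proof.* The first three coordinates of the two proposals, together with the step of $W$, form i.i.d. centred vectors in $\mathbb Z^7$ of covariance $I/4$. Each walker's displacement differs from the sum of her proposals by at most $6n+M$. So strong approximation gives (i).

Fix a coordinate $i\le3$ of Alice. Let $\tau_j$ be the trigger time of $(i,j)$, with $\tau_0=0$. Let $\tau'_j$ be the first time after $\tau_{j-1}$ at which $|X^i-o_i|=\ell_j$. A recording ends by the time $W$ leaves an interval of length $M$. So it lasts at most $U^{1/4}$ steps, except with probability $C\exp(-cU^{1/4}/M^2)$. Outside this event, $(i,j-1)$ is finished before $\tau'_j$.

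From $\tau'_j$ until the trigger, $(X^i,W)$ follows the proposals. Observe $W\bmod M$ at the visits of $X^i$ to its position at $\tau'_j$. This is a symmetric walk on $\mathbb Z/M\mathbb Z$ that takes each step $\pm1$ with probability at least $1/8$. Its expected hitting times are at most $8M^2$, by the commute time identity. At the required residue the trigger has probability $1/4$, so the expected number of visits needed is at most $CM^2$.

In $U$ steps there are at least $U^{1/4}$ visits, except with probability $CU^{-1/4}$. Therefore $\tau_j$ comes within $U$ steps of $\tau'_j$, except with probability $CM^2U^{-1/4}$. Summed over all labels, these exceptional probabilities are less than $e^{-r}$.

The variables $\tau'_j-\tau_{j-1}$ are independent exit times of a lazy walk. They have exponential tails on the scale $l_j^2=r^{-1/2}(1+\theta_{j-1})$. Their means are $\ell_j^2/U^2$, except that the first may be smaller. Bernstein's inequality gives
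$$|\tau_j-\theta_j|\le r^{-1/8}(1+\theta_j)\qquad\text{for all }j\le n,$$
except with probability $\exp(-cr^{1/4})$. The same holds for Bob, and (iii) follows.

For $t\in\mathcal G$, take the last $j$ with $\theta_j\le t$. Then $|\tau_j-t|\le Cr^{-1/8}t$, and $X^i_{\tau_j}=\sum_{k\le j}\ell_k\alpha_{ik}$. The oscillation of $Z$ within this distance of time $t$ is at most $r^{-1/32}\sqrt t$, except with probability $\exp(-cr^{1/16})$. With (i), this gives $|S_t(\alpha)-Z_t|\le Cr^{-1/32}\sqrt t$. Now (4) yields (ii). ∎

Let $(B,B')$ be the coupling of Theorem 4.1 for our $N$ and $H$.

**Lemma 5.2.** *There is a positive function $f$ of two paths restricted to $\mathcal G$, not depending on the start, such that $T(\alpha,\beta)=f(S(\alpha),S(\beta))$ is balanced. With $Q=T(\alpha,\beta)\,P$ and $Q'=f(Z,Z')\,P$, the following hold.*

*(a) $\log f$ is $1$-Lipschitz in each argument for $\|\cdot\|$.*

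*(b) For every event $E$, we have $Q(E)\le CQ'(E)+\mathrm{negl}$ and $Q'(E)\le CQ(E)+\mathrm{negl}$. The exceptional event of Lemma 5.1 is negligible for both measures.*

*(c) For $s\le t$ in $\mathcal G$ and $\rho>0$,*
$$Q(|Z_s-Z'_t|\le\rho)\le\mathbb P\big(|B_s-B'_t|\le\rho+C\Lambda^2\delta(t)\big)+\mathrm{negl},$$
*and likewise with the walkers exchanged.*

*Proof.* Lemma 5.1, applied to one fixed good start, couples a uniform diary to a Brownian motion. Use its conditional law to attach uniform diaries $\alpha^*,\beta^*$ to $B,B'$.

Let $\varphi$ be the probability density proportional to $e^{-\|z\|}$ on $(\mathbb R^3)^{\mathcal G}$. Add independent noises of density $\varphi$ to $S(\alpha^*)$ and $S(\beta^*)$, and call the results $O,O'$. Each has density $\psi$, where $\psi(o)$ is the average of $\varphi(o-S(\alpha))$ over $\alpha$. Define
$$f(z,z')=\mathbb E\,\frac{\varphi(O-z)\,\varphi(O'-z')}{\psi(O)\,\psi(O')}.$$
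Property (a) is inherited from $\varphi$. Averaging over $z'=S(\beta)$ cancels the second ratio, and the first has mean $1$. The same holds in the other argument, so $T$ is balanced.

Off the exceptional event, (a) shows that $T$ and $f(Z,Z')$ agree within a factor $e^2$. The coordinates of $Z_t$ and $S_t(\alpha)$ are subgaussian with variance parameter $t$. By Hölder's inequality and (4), both $e^{4\|Z\|}$ and $e^{4\|S(\alpha)\|}$ have mean at most $\exp(Cr^{0.035})$. Since $T$ has mean $1$, Jensen's inequality and (a) give $f(0,0)\le\exp(Cr^{0.0175})$. So $T$ and $f(Z,Z')$ have $L^2(P)$ norms at most $\exp(r^{0.04})$. Cauchy–Schwarz now makes the exceptional event negligible, which proves (b).

By the formula for $f$, the $Q$-law of $(\alpha,\beta)$ is obtained by sampling $(O,O')$ and then drawing each diary from its posterior given its own observation. In this construction, $O-S(\alpha)$ and $O-S(\alpha^*)$ both have density $\varphi$. Hence $|S_s(\alpha)-B_s|\le C\Lambda^2\delta(s)$ outside a negligible event, and similarly for $\beta$ and $B'$. Together with Lemma 5.1(ii) and (b), this gives (c). ∎

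We take this $T$ as the weight of epoch $r$.

## 6 Two walkers in four dimensions

**Theorem 6.1.** *For any distinct $x,y\in\mathbb Z^4$, there is a Markovian coupling of simple random walks started at $x$ and $y$ whose traces are disjoint with positive probability.*

We use the coupling of Theorem 3.1 with the data of Section 5. Two lemmas control a single epoch.

**Lemma 6.2.** *Let $t\in[u/2,u]$ and $\delta=\delta(u)$. For any $s$, the $Q'$-distribution of $Z_s-Z'_t$ has a density satisfying*
$$p_{s,t}(z)\le C\delta^{-3}\big[Q'(|Z_s-Z'_t-z|\le\Lambda\delta)+\mathrm{negl}\big].$$
*In particular, $p_{s,t}\le C\delta^{-3}$.*

*Proof.* Under $P$, condition on $Z$, and on $Z'$ outside $(t-\delta^2,t+\delta^2)$. On that interval $Z'$ is a linear function plus a centred bridge $b$. Let $f_0$ and $D_0$ be the values of $f(Z,Z')$ and $Z_s-Z'_t$ when $b=0$. The interval contains boundedly many points of $\mathcal G$, so Lemma 5.2(a) gives $|\log(f/f_0)|\le C\max|b|/\delta$.

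Given $b_t$, the maximum of $|b|$ is at most $|b_t|$ plus the maxima of two centred bridges of duration $\delta^2$. The weighted conditional density at $z$ is therefore at most
$$Cf_0\,\delta^{-3}\exp\big(-c|D_0-z|^2/\delta^2\big).$$
On the other hand, the event $\max|b|\le\delta$ has weighted conditional mass at least $cf_0$. Integrate separately over $|D_0-z|\le\Lambda\delta/2$ and its complement, and use that $Q'$ has bounded total mass. ∎

Say that epoch $r$ **fails** if epoch $r+1$ does not have a good start, or if $X_s=Y_t$ for some $s,t$ whose minimum lies between the starts of epochs $r$ and $r+1$.

**Lemma 6.3.** *There is $c>0$ such that, for large $r$ and given any past ending in a good start of epoch $r$, that epoch fails with probability at most $r^{-1-c}$.*

*Proof.* The next changeover consists of two exits from intervals of length at most $M_{r+1}=U^{o(1)}$. Outside a negligible event it takes at most $\sqrt U$ steps. An intersection of the stated kind then forces $X[0,\tau]$ to come within $\sqrt U$ of $Y[0,\infty)$, or the same with the walkers exchanged. By Theorem 3.1, each of these two events has the same probability in our coupling as under $Q$.

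Call $(s,t)$ an **encounter** if $\min(s,t)\le\tau$ and $|X_s-Y_t|\le\sqrt U$. We bound the $Q$-probability of an encounter with $s\le t$; the other order is symmetric. By Lemma 5.2(b), we may assume the conclusions of Lemma 5.1 and pass between $Q$ and $Q'$.

Under $Q$ each walker is a simple random walk. So on any fixed subinterval of $[0,4r^{10}H]$ of length $v\ge r^{-200}$, the oscillations of $(Z,V)$ and $(Z',V)$ are at most $\Lambda\sqrt v$ outside a negligible event. We assume this for the polynomially many intervals used below.

Put $z_0=(\bar Y_0-\bar X_0)/U$. An encounter with $t\le4r^{10}H$ implies
$$|Z_s-Z'_t-z_0|+|V_s-V_t|\le CU^{-1/2}.\tag{5}$$
Since $|z_0|\ge r^{-40}$, there is no encounter with $t\le r^{-100}$. Let $u$ range over the $O(L)$ powers of two in $[r^{-100},4r^{10}H]$.

**Widely separated times.** Suppose $s\le r^{-10}u$ and $t\ge u/2$. Then after time $u/2$, Bob visits the ball of radius $C\Lambda r^{-5}\sqrt u\,U$ about $X_0$. This has probability at most $C\Lambda^2r^{-10}$. For the largest $u$, this case covers all encounters with $t\ge u/2$, because $\tau\le2H$.

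It remains to treat $r^{-10}u\le s\le t$ with $t\in[u/2,u]$. Write $\delta=\delta(u)$, and cut $[r^{-10}u,u]$ into intervals of length $h=u/(2r^{50})$. Let $A\ni s$ and $A'\ni t$ be such intervals, with left endpoints $a$ and $a'\ge u/2$.

**Nearly equal times.** An encounter with $A,A'$ equal or adjacent forces $|Z_{a'}-Z'_{a'}-z_0|\le4\Lambda\sqrt h$. So does the event that $|Z_t-Z'_t-z_0|\le\sqrt h$ for some $t\in A'$. By Lemma 6.2, the total $Q'$-measure over all $A'$ is at most
$$Cr^{50}\delta^{-3}(\Lambda\sqrt h)^3\le r^{-24}.\tag{6}$$

**The other pairs.** Suppose $a'-a\ge2h$. Under $P$, the increments of $(Z,V)$ on $A$ and of $(Z',V)$ on $A'$ are independent four-dimensional Brownian motions. Given them, (5) requires
$$(Z_a-Z'_{a'}-z_0,\ V_a-V_{a'})$$
to lie in a set $\Gamma$ that they determine. By scaling and Lemma 2.1, the expected volume of $\Gamma$ is at most $Ch^2/\log U$. When both oscillations are at most $\Lambda\sqrt h$, the set $\Gamma$ lies within $3\Lambda\sqrt h$ of the origin.

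Replace the increments of $Z$ on $A$ and of $Z'$ on $A'$ by others obeying this oscillation bound, keeping all remaining increments. This does not change $Z_a-Z'_{a'}$. It changes each path by at most $2\Lambda\sqrt h$, and only after time $r^{-10}u$. By (4) and Lemma 5.2(a), $f$ changes by a factor at most $2$. Since the oscillation bound has $P$-probability at least $1/2$, the weighted density of $Z_a-Z'_{a'}$ given any such increments is at most $4p_{a,a'}$.

The motion $V$ is independent of $(Z,Z')$ and does not enter $f$. Its increment over the gap between $A$ and $A'$ has density at most $C(a'-a)^{-1/2}$. Using Lemma 6.2, we conclude that encounters in $A\times A'$ have $Q'$-measure at most
$$\frac{Ch^2}{\delta^3\sqrt{a'-a}\,\log U}\Big[Q'\big(|Z_a-Z'_{a'}-z_0|\le2\Lambda\delta\big)+\mathrm{negl}\Big].\tag{7}$$

The bracket is bounded. So the sum of (7) over $A,A'$ is at most
$$\frac{Cu^{3/2}}{\delta^3\log U}=\frac{CN^{15/2}}{\log U}.$$
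We use this for the $O(\log r)$ values of $u$ outside $[r^{10},H]$.

For $u\in[r^{10},H]$ we have $a\ge1$ and $|z_0|\le\delta$. Round $a,a'$ down to $\mathcal G$, which moves them by at most $\delta^2$. Lemma 5.2(b,c) and the oscillation bounds, which also hold for $B,B'$, show that the bracket is at most
$$C\,\mathbb P\big(|B_s-B'_t|\le C\Lambda^2\delta\big)+\mathrm{negl}\qquad\text{for all }s\in A,\ t\in A'.$$
For large $r$ we have $C\Lambda^2\delta\le c_0\sqrt u/N^2$. So Theorem 4.1 bounds the sum of (7) by $C\Lambda^6N^{-c_0}/\log U$.

Adding over all $u$, the probability of an encounter, or of an event counted in (6), is at most
$$C\,\frac{N^{15/2}\log r+L\Lambda^6N^{-c_0}}{r^{1.01}}+O(r^{-9}).$$
This is $O(r^{-1-c})$, because $L\asymp r^{0.01}$ and $N\asymp r^{0.001}$.

**The next start.** Outside these events, at the start of epoch $r+1$ we have
$$|\bar X|,|\bar Y|\le C\Lambda U\sqrt H=C\Lambda r^{-10}U_{r+1}.$$
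Since $\tau\ge H/2$ and the events in (6) are excluded,
$$|\bar X-\bar Y|\ge cr^{-25}U\sqrt H=cr^{-35}U_{r+1}.$$
By (1), the fourth coordinates differ by at most $|x^4-y^4|+e^{Cr}$. So that start is good. ∎

*Proof of Theorem 6.1.* By symmetry assume $x^1\ge y^1$. Take $r_0$ large, and put $m=\lfloor r_0^{-10}U_{r_0}\rfloor$. With positive probability, Alice begins with $m$ steps $e_1$ while Bob takes $m$ steps $-e_1$, and the first changeover then ends within $2M_{r_0}$ further steps. Condition on any such trajectory.

The traces so far are disjoint, and epoch $r_0$ has a good start. Each trace has at most $2m$ points, all at distance at least $m/2$ from the other walker's current position. By Theorem 3.1 and the Green function bound, the probability that either walker later visits the other's initial trace is at most $C/m$.

The first epoch to fail, if there is one, has a good start. By Lemma 6.3, the conditional probability that the full traces meet is therefore at most
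$$C/m+\sum_{r\ge r_0}r^{-1-c},$$
which is less than $1$ for large $r_0$. ∎

## 7 Negative result

Our walkers are biased given the joint past. The classical second moment argument for independent walks (see [11]) adapts to show that this cannot be avoided.

**Theorem 7.1.** *In every co-adapted coupling of two simple random walks on $\mathbb Z^4$, the traces almost surely have infinitely many common vertices.*

*Proof.* Time is again counted in steps, and $\mathcal F_t$ is the joint past. For $t=4^k$, let $E_k$ be the event that $Y_t$ and $X[t/2,t]$ lie within $D\sqrt t$ of the origin, and that
$$\sum_{s,s'\in[t/2,t]}G(X_s,X_{s'})\le Dtk.$$
Fix $\varepsilon>0$. Since $\mathbb EG(X_s,X_{s'})\le C/(1+|s-s'|)$, we can choose $D$ so that $\mathbb P(E_k)\ge1-\varepsilon$ for all $k\ge1$.

Let $I_k$ count the pairs $s\in[t/2,t]$ and $v\in[2t,4t]$ with $X_s=Y_v$. Given $\mathcal F_t$, Bob's future is a simple random walk. On $E_k$, the local central limit theorem gives
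$$\mathbb E[I_k\mid\mathcal F_t]\ge c,\qquad\mathbb E[I_k^2\mid\mathcal F_t]\le\frac Ct\sum_{s,s'}G(X_s,X_{s'})\le Ck,$$
with constants depending on $D$. Hence $\mathbb P(I_k>0\mid\mathcal F_t)\ge c\mathbf 1_{E_k}/k$.

If $\sum_k\mathbf 1_{E_k}/k$ is bounded on an event $E$, then the partial sums of $\sum_k(\mathbb P(E)-\varepsilon)/k$ are bounded above, so $\mathbb P(E)\le\varepsilon$. Thus the series diverges with probability at least $1-\varepsilon$. When it does, Lévy's conditional Borel–Cantelli lemma gives $I_k>0$ infinitely often. Alice is transient, so there are infinitely many common vertices. Finally let $\varepsilon\to0$. ∎

## 8 Open Problems

Our construction gives up one coordinate to memory, and relies on intersections in four dimensions being only marginally recurrent. It leaves several questions unanswered.

1. **Three dimensions.** Is there a Markovian coupling on $\mathbb Z^3$ whose traces are disjoint with positive probability?

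2. **Translation invariance.** Can the transition probabilities in Theorem 6.1 be made to depend only on $X-Y$?

3. **Probability of success.** From neighbouring vertices of $\mathbb Z^4$, is the supremum of the probability of disjoint traces the same for Markovian couplings as for arbitrary ones?

4. **Many walkers.** Can infinitely many walkers on $\mathbb Z^4$ be coupled in a Markovian way so that, with positive probability, all their traces are pairwise disjoint?
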